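\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\QP}{\textsc{QueryPivot}}
\newcommand{\RQP}{\textsc{RandomQueryPivot}}

\title{Correlation Clustering with Same-Cluster Queries:\\ Short Proofs of the Bounds by Optimal Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A same-cluster query asks whether two vertices lie together in a fixed optimal clustering. Saha and Subramanian (2019) gave two correlation clustering algorithms whose number of queries is bounded in terms of the optimal cost $C_{\OPT}$. The first, \QP, finds the optimum with at most $2C_{\OPT}$ queries. The second, \RQP, obtains a $2$-approximation with at most $C_{\OPT}$ queries, both in expectation.

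We give short, self-contained proofs of both theorems, for the same algorithms and the full range of parameters. The correctness of the first algorithm comes down to one application of the pigeonhole principle. For the second, we show that each round is an ordinary pivot step in a partially corrected graph that does not depend on the pivot. A count of bad triangles then replaces the original case analysis, and it also improves the ratio from $2$ to $25/16$.
\end{abstract}

\section{Introduction}

An instance of correlation clustering \cite{BBC} is a complete graph $G=(V,E)$ on $n$ vertices with every edge labelled $+$ or $-$. A clustering of $V$ makes a \emph{mistake} on a positive edge whose ends it separates, and on a negative edge whose ends it keeps together. Minimizing the number of mistakes is NP-hard.

In the same-cluster query model \cite{AKB,ABJ}, an oracle holds an optimal clustering $\OPT$ and reports, for any two vertices, whether they share a cluster. Let $C_{\OPT}$ be the number of mistakes of $\OPT$. Saha and Subramanian \cite{SS} showed that $2C_{\OPT}$ queries suffice to recover $\OPT$ in polynomial time, and that a randomized variant of their algorithm trades accuracy for queries. Their proof of the first result uses two separate exchange lemmas and an induction with several cases. Their proof of the second uses a charging scheme with ten cases, followed by a further analysis with seven.

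We prove both results from first principles. Our contributions are the following.
\begin{enumerate}
\item A short proof that \QP{} returns $\OPT$ after at most $2C_{\OPT}$ queries (Section~\ref{sec:opt}). It rests on one fact: every mistake of $\OPT$ is the only mistake in some $(+,+,-)$ triangle.
\item A short proof that, for every $p\in[0,1]$, \RQP$(p)$ has expected ratio at most $\max(2,\frac{3}{1+2p})$ and makes at most $\max(4p,1)\,C_{\OPT}$ queries in expectation (Section~\ref{sec:approx}).
\item From the same proof, the ratio $25/16$ in place of $2$ at $p=1/4$ (Corollary~\ref{cor:quarter}).
\end{enumerate}
We do not revisit the conditional lower bound of \cite{SS}.

\section{Related Work}

The closest work is \cite{SS}, and we know of no other analysis of its two algorithms. Several of our ingredients come from it. Lemma~\ref{lem:witness} merges its Lemmas 3.2 and 3.3 and uses the same vertex moves. Lemma~\ref{lem:flip} strengthens its Lemma 4.1, which says that a mistake of $\OPT$ is equally likely to be queried from either end. Our query counts, and the elementary inequality in the proof of Lemma~\ref{lem:mistakes}, also follow \cite{SS}. What is new is the single pigeonhole argument in Section~\ref{sec:opt} and, above all, the corrected graph and the triangle count in Section~\ref{sec:approx}.

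Ailon, Charikar and Newman \cite{ACN} introduced the $3$-approximate \textsc{Pivot} algorithm and its analysis through bad triangles. Van Zuylen and Williamson \cite{ZW} analysed pivoting in an auxiliary graph. Veldt \cite{Veldt} flips a set of edges that meets every bad triangle and then pivots, and Adriaens and Tatti \cite{AT} refine his procedure. We borrow this point of view, although our flipped set is random, is redrawn in each round, and may miss some bad triangles.

Ratios below $2$ are now attainable without queries, by rounding strong relaxations \cite{CLN,Cao}, and a recent preprint goes just below $4/3$ \cite{AK}. The ratio $25/16$ is therefore of interest only as a guarantee for this particular combinatorial algorithm.

Saha and Subramanian point out that branching algorithms for cluster editing, such as that of B\"ocker et al.\ \cite{Bocker}, can be adapted to use the oracle. At the end of Section~\ref{sec:opt} we record the adaptation of the basic three-way branching \cite{Cai,GGHN}. It achieves $2C_{\OPT}$ queries by a different algorithm.

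\section{Recovering the Optimal Clustering}
\label{sec:opt}

Call an edge \emph{wrong} if $\OPT$ makes a mistake on it, and \emph{correct} otherwise. There are $C_{\OPT}$ wrong edges, and querying an edge reveals whether it is wrong. A triangle is \emph{bad} if its labels are $(+,+,-)$. Every clustering makes a mistake in every bad triangle. A bad triangle is \emph{light} if it has exactly one wrong edge, and \emph{heavy} otherwise.

Both algorithms of \cite{SS} work in rounds on the set $U$ of unclustered vertices. A round picks a pivot $u\in U$, queries some edges at $u$, and \emph{marks} those found to be wrong. The \emph{cluster of the pivot} consists of $u$ and all $v\in U$ such that $uv$ is positive and unmarked, or negative and marked. The round \emph{decides} the edges inside $U$ that have an end in this cluster, and removes the cluster from $U$. Thus every edge is decided in exactly one round.

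Algorithm~\ref{alg:exact} states \QP. It runs in time $O(n^3)$.

\begin{algorithm}[ht]
\caption{\QP{} \cite{SS}}
\label{alg:exact}
\begin{algorithmic}[1]
\STATE $U\gets V$
\WHILE{$U\neq\emptyset$}
\STATE choose any pivot $u\in U$
\FOR{each bad triangle $uvw$ with $v,w\in U$}
\STATE while neither $uv$ nor $uw$ is marked and one of them is unqueried, query such an edge and mark it if it is wrong
\ENDFOR
\STATE output the cluster of the pivot and remove it from $U$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{thm}[{\cite[Theorem 3.1]{SS}}]
\label{thm:exact}
\QP{} outputs $\OPT$, and so makes $C_{\OPT}$ mistakes. It uses at most $2C_{\OPT}$ queries.
\end{thm}

\begin{lem}
\label{lem:witness}
Every wrong edge $uv$ lies in a light triangle $uvw$ with $w$ in the $\OPT$-cluster of $u$ or of $v$.
\end{lem}
\begin{proof}
Let $S$ be the union of the clusters of $u$ and $v$, with $u$ and $v$ removed. Move $u$ into the cluster of $v$, or into a new singleton cluster if it is already there. This exchanges mistakes and non-mistakes on exactly the edges from $u$ to $S\cup\{v\}$. By optimality, at most half of these edges are wrong. One of the wrong ones is $uv$, so fewer than $|S|/2$ edges from $u$ to $S$ are wrong. The same holds for $v$. Hence $uw$ and $vw$ are both correct for some $w\in S$.

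If $u$ and $v$ share a cluster, then $uv$ is negative and $uw,vw$ are positive. Otherwise $uv$ is positive and exactly one of $uw,vw$ is positive. Either way $uvw$ is bad.
\end{proof}

\begin{lem}
\label{lem:exact}
\QP{} outputs $\OPT$.
\end{lem}
\begin{proof}
Suppose that $U$ is a union of $\OPT$-clusters, as it is at the start. Let $u$ be the pivot and let $uv$ be wrong, with $v\in U$. The vertex $w$ of Lemma~\ref{lem:witness} lies in $U$, and $uw$ is never marked. So $uv$ is queried and marked, at the latest when the triangle $uvw$ is processed. Thus all wrong edges from $u$ to $U$ get marked, the cluster of the pivot is its $\OPT$-cluster, and $U$ remains a union of $\OPT$-clusters.
\end{proof}

\begin{lem}
\label{lem:exactqueries}
\QP{} uses at most $2C_{\OPT}$ queries.
\end{lem}
\begin{proof}
Suppose that a triangle $uvw$ with pivot $u$ causes one or two queries. Either it marks a new edge, or it ends with $uv$ and $uw$ both known to be correct, so that $vw$ is wrong. Charge the queries to the newly marked edge or to $vw$, respectively.

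The charged edge is decided in this round: in the second case, one of $uv,uw$ is positive and correct, so $v$ or $w$ joins the pivot. Within the round, an edge is marked at most once, and an edge avoiding $u$ forms only one triangle with $u$. So each wrong edge is charged at most once.
\end{proof}

Lemmas~\ref{lem:exact} and~\ref{lem:exactqueries} together prove Theorem~\ref{thm:exact}.

\paragraph{The same bound without pivots.}
If any polynomial-time algorithm will do, one can let the oracle steer the standard branching \cite{Cai,GGHN}. While the current graph has a bad triangle, query two of its edges. This identifies an edge of the triangle whose current label disagrees with $\OPT$; flip that label. Each step spends two queries and repairs a new wrong edge, so there are at most $2C_{\OPT}$ queries. At the end there is no bad triangle, so the positive edges form disjoint cliques. The mistakes of this clustering on $G$ are the flipped edges, which form a subset of the wrong edges. By optimality they are all of the wrong edges, and the clustering is $\OPT$.

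\section{An Approximation Algorithm with Fewer Queries}
\label{sec:approx}

\RQP$(p)$ saves queries by examining each bad triangle at the pivot only with probability $p$. Algorithm~\ref{alg:approx} follows the description in the text of \cite{SS}. As in the analysis there, answers are remembered, so an edge costs at most one query.

\begin{algorithm}[ht]
\caption{\RQP$(p)$ \cite{SS}}
\label{alg:approx}
\begin{algorithmic}[1]
\STATE $U\gets V$
\WHILE{$U\neq\emptyset$}
\STATE choose a pivot $u\in U$ uniformly at random
\FOR{each bad triangle $uvw$ with $v,w\in U$, named so that $uv$ is positive}
\IF{a fresh coin with success probability $p$ succeeds}
\STATE query $uv$ and mark it if it is wrong
\STATE if $uw$ is positive or $uv$ is correct, query $uw$ and mark it if it is wrong
\ENDIF
\ENDFOR
\STATE output the cluster of the pivot and remove it from $U$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

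\begin{thm}[{\cite[Theorem 4.1]{SS}}]
\label{thm:approx}
Let $p\in[0,1]$. In expectation, \RQP$(p)$ makes at most $\max(2,\frac{3}{1+2p})\,C_{\OPT}$ mistakes and at most $\max(4p,1)\,C_{\OPT}$ queries.
\end{thm}

\begin{cor}
\label{cor:quarter}
In expectation, \RQP$(1/4)$ makes at most $\frac{25}{16}C_{\OPT}$ mistakes and at most $C_{\OPT}$ queries.
\end{cor}

Fix a round, and consider only edges and triangles inside $U$. Toss the coins of \emph{all} bad triangles before choosing the pivot, and call a triangle \emph{active} if its coin succeeds. This does not change the algorithm, which ignores the triangles that avoid the pivot. Let $F$ consist of the wrong edge of each active light triangle and the two positive edges of each active heavy triangle. Note that $F$ does not depend on the pivot.

\begin{lem}
\label{lem:flip}
All edges of $F$ are wrong. For every pivot, the marked edges are exactly the edges of $F$ at the pivot, and only active light triangles cause queries to correct edges.
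\end{lem}
\begin{proof}
Consider a bad triangle. If neither positive edge is wrong, only the negative edge is wrong. If exactly one positive edge is wrong, then $\OPT$ separates the ends of the negative edge, which is therefore correct. So both positive edges of a heavy triangle are wrong.

The algorithm skips a negative edge at the pivot exactly when the positive edge at the pivot is wrong. In an active heavy triangle it therefore queries just the positive edges at the pivot. In an active light triangle it queries the wrong edge whenever the pivot is one of its ends.
\end{proof}

Let $G'$ be $G[U]$ with the labels of $F$ flipped. By Lemma~\ref{lem:flip}, \emph{the cluster of the pivot is the pivot together with its positive neighbours in $G'$}. The words wrong, correct, light and mistake continue to refer to the labels of $G$.

With the coins fixed, sum each of the following over all $|U|$ choices of the pivot:
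\begin{itemize}
\item $D$, the number of wrong edges decided;
\item $X$, the number of correct edges decided on which the algorithm makes a mistake;
\item $Q$, the number of queries.
\end{itemize}
For a wrong edge $e$, let $t_e$ be the number of light triangles containing $e$. Let $b$ be the number of triangles that are bad in $G'$ and have exactly two wrong edges.

\begin{lem}
\label{lem:count}
With $e$ ranging over the wrong edges inside $U$,
\[
D\ \ge\ \sum_e (t_e+2)+2b,\qquad
X\ \le\ \sum_{e\notin F}2t_e+b,\qquad
\E[Q]\ \le\ \sum_e(4p\,t_e+2).
\]
\end{lem}
\begin{proof}
\emph{Decided edges.} An edge is decided when the pivot is one of its two ends, or is joined to one of them by a positive edge of $G'$. Every vertex of a bad triangle lies on a positive edge of that triangle. The correct edges of a light triangle keep their labels in $G'$, so its wrong edge is decided by the opposite vertex. Likewise, in a triangle counted by $b$, each of the two wrong edges is decided by the opposite vertex. No triangle is of both kinds, so nothing is counted twice.

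\emph{Mistakes.} A correct edge has the same label in $G$ and $G'$. So pivot $u$ makes a mistake on a decided correct edge $vw$ only if $u\notin\{v,w\}$ and $uvw$ is bad in $G'$. Hence each bad triangle of $G'$ contributes to $X$ at most its number of correct edges. Such a triangle has an edge whose label in $G'$ disagrees with $\OPT$, that is, a wrong edge $e\notin F$. If $e$ is its only wrong edge, then none of its labels was flipped, so it is one of the $t_e$ light triangles on $e$, and it contributes at most $2$. With two wrong edges it is counted by $b$ and contributes at most $1$. With three it contributes nothing.

\emph{Queries.} A wrong edge is queried at most once from each end. Each of the $\sum_e t_e$ light triangles is active with probability $p$, and has two correct edges with two ends each. By Lemma~\ref{lem:flip}, this accounts for all other queries.
\end{proof}

\begin{lem}
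\label{lem:mistakes}
Suppose that $\beta\ge\frac12$ and
\begin{equation}
\label{eq:beta}
2t(1-p)^t\le\beta(t+2)\qquad\text{for all integers }t\ge0 .
\end{equation}
Then the expected number of mistakes is at most $(1+\beta)C_{\OPT}$. In particular, it is at most $\max(2,\frac3{1+2p})\,C_{\OPT}$.
\end{lem}
\begin{proof}
A wrong edge $e$ lies outside $F$ only if none of its $t_e$ light triangles is active. By Lemma~\ref{lem:count},
\[
\E[X]\ \le\ \sum_e 2t_e(1-p)^{t_e}+\E[b]\ \le\ \beta\Big(\sum_e(t_e+2)+2\E[b]\Big)\ \le\ \beta\,\E[D].
\]
The pivot is uniform and independent of the coins. Dividing by $|U|$ thus shows that, given the earlier rounds, the expected number of mistakes a round makes on correct edges is at most $\beta$ times the expected number of wrong edges it decides. Sum over $n$ rounds, adding empty rounds at the end if necessary. Each wrong edge is decided exactly once, so the expected number of mistakes on correct edges is at most $\beta C_{\OPT}$. There are at most $C_{\OPT}$ mistakes on wrong edges.

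For the last claim take $\beta=\max(1,\frac{2(1-p)}{1+2p})$, so that $1+\beta=\max(2,\frac3{1+2p})$. For $t\le2$, \eqref{eq:beta} holds because $2t\le t+2$. For $t\ge3$ it holds because $2(1-p)^3\le\frac{2(1-p)}{1+2p}$, which follows from $(1-p)^2(1+2p)=1-p^2(3-2p)\le1$.
\end{proof}

\begin{lem}
\label{lem:queries}
The expected number of queries is at most $\max(4p,1)\,C_{\OPT}$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:count} gives $\E[Q]\le\max(4p,1)\sum_e(t_e+2)\le\max(4p,1)\,\E[D]$. Divide by $|U|$ and sum over the rounds as before.
\end{proof}

Lemmas~\ref{lem:mistakes} and~\ref{lem:queries} together prove Theorem~\ref{thm:approx}. For Corollary~\ref{cor:quarter}, take $p=\frac14$ and $\beta=\frac9{16}$ in \eqref{eq:beta}. At $t=0,1,2$ the left side is $0,\frac32,\frac94$ and the right side is $\frac98,\frac{27}{16},\frac94$. For $t\ge3$ the left side is nonincreasing, and so is at most $\frac{81}{32}$, while the right side is at least $\frac{90}{32}$.

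\end{document}
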